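# Boundary-layer analysis of the amplitude-constrained Gaussian channel: the exact number of mass points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The input that achieves the capacity of the Gaussian channel under the constraint $|X|\le A$ has a finite number $K(A)$ of mass points. The leading order of $K(A)$ was found recently. We determine the integer itself for large $A$, outside windows of vanishing relative size around the amplitudes where it jumps:
$$K(A)=\Big\lceil \frac{\kappa^4+\kappa^2}{2\pi^2}+\frac13\log\kappa+b_*+o(1)\Big\rceil,\qquad \kappa^3=\frac{3\pi}2(A+a_*).$$
The constants $a_*$ and $b_*$ come from a boundary-layer problem on the half-line. The optimal input consists of two such layers, and we solve the limit problem that describes how they meet.

## 1. Introduction and motivation

Let $Y=X+Z$, where $Z$ is a standard Gaussian variable independent of $X$. The capacity of this channel under an amplitude constraint is
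$$\max_{|X|\le A}I(X;Y).\tag{1.1}$$
Smith [13] proved in 1971 that the maximising law is unique, symmetric and finitely supported. His argument gives no information on the number $K(A)$ of mass points. The problem of finding $K$ as a function of $A$ is stated explicitly by Dytso, Yagli, Poor and Shamai [5], who obtained bounds of orders $A$ and $A^2$.

The exponent $4/3$ was predicted numerically in [11] and by a formal argument in [1]. The lower bound was raised to order $A\sqrt{\log A}$ in [14] and to order $A^{4/3}$ in [6]. The best result to date, due to Li [9] and independently to [16], is
$$K(A)=(c_*+o(1))A^{4/3},\qquad c_*=\frac3{4\pi}\Big(\frac{3\pi}2\Big)^{1/3}=0.40024\ldots\tag{1.2}$$
These two papers also describe the leading-order density and spacing of the points.

A second line of work, started by Sharma and Shamai [12], follows the support as $A$ varies. Barletta and Dytso [3] showed that its cardinality changes only at the origin, and locally by at most one; see also [10, 16].

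Formula (1.2) leaves an uncertainty of $o(A^{4/3})$ points. To our knowledge no lower-order term has been identified, and the large transition amplitudes have not been located. The goal of this paper is to do both.

### 1.1. The number of mass points

Let $d_1<\dots<d_{K(A)}$ be the distances of the mass points from $-A$.

**Theorem 1.1.** *There are constants $a_*,b_*\in\mathbb R$ such that the function*
$$N(x):=\frac{\kappa^4+\kappa^2}{2\pi^2}+\frac13\log\kappa+b_*,\qquad \kappa=\kappa(x):=\Big(\frac{3\pi}2(x+a_*)\Big)^{1/3},\tag{1.3}$$
*satisfies*
$$N(A)-o(1)\le K(A)\le N(A)+1+o(1)\qquad\text{as }A\to\infty.\tag{1.4}$$
*In particular, for every $\varepsilon>0$ we have $K(A)=\lceil N(A)\rceil$ for all large $A$ with $\operatorname{dist}(N(A),\mathbb Z)\ge\varepsilon$. Moreover,*
$$N(d_j)=2j-\tfrac76+o(1)\qquad\text{as }d_j\to\infty\text{ and }(A-d_j)A^{-1/3}\to\infty.\tag{1.5}$$

Thus $K(A)=\lceil N(A)\rceil$ on a set of amplitudes of density one. The passage from $n$ to $n+1$ points takes place where $N(A)=n+o(1)$. Expanding (1.3), we get for all large $A$
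$$K(A)=c_*A^{4/3}+\frac1{2\pi^2}\Big(\frac{3\pi A}2\Big)^{2/3}+\frac43a_*c_*A^{1/3}+\frac19\log A+O(1).$$

### 1.2. Approximation of the optimal input by matching

Our approach comes from the analysis of dislocation pile-ups by Garroni, van Meurs, Peletier and Scardia [7]. They subtract the bulk density from the unknown measure and write the interaction energy of the remainder $\nu$ as $\frac12\|T\nu\|_2^2$, where $T$ is a square root of the convolution with the potential. Since $\nu$ is bounded from below, control of $T\nu$ bounds its mass locally. This produces a limit on the half-line, which they match with the bulk.

In (1.1) the bulk density is constant, and the noise plays the role of $T$. The same scheme gives a half-line measure $\mu_\infty$ and a sharp estimate of its distance from the optimal input (Lemma 3.3).

To count points we need two further steps. First, we write the support as $\{\theta\in2\pi\mathbb Z\}$ for a phase function $\theta$, and show that on the half-line $\theta$ obeys a differential equation with very small error. Second, we match the two boundary layers with each other. Their junction is described by a holomorphic function with a zero at $i\sigma$, where $0\le\sigma\le2$, and
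$$K(A)-N(A)\approx(1-\sigma/2)^2.$$
The right-hand side ranges over an interval of length exactly one. This is why the integer $K(A)$ is determined.

### 1.3. Conclusion and comments

*Relation to earlier work.* We use the upper bound in (1.2) once, to rule out an abnormally fast decay of the boundary layer. Flatness of the output in the bulk and a half-line problem were already considered by Zhang [15], and exponential flatness is proved in [6]. We claim no novelty for leading-order statements such as Lemmas 2.1 and 3.4, and prove them in the form that we need. The new results are Proposition 3.6 and Theorem 1.1.

*What is not proved.* The constants $a_*$ and $b_*$ are constants of integration for the boundary layer, and we have no closed form for them. We obtain no rate for the $o(1)$ in (1.4), and we do not address the monotonicity of $K$ inside the transition windows.

Section 2 contains the zero-order estimates and the construction of $\mu_\infty$. Theorem 1.1 is proved in Section 3 and compared with published numerical values in Section 4. Two technical proofs are given in Appendices A and B.

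### 1.4. Quoted results and notation

Let $\varphi_t$ be the centred Gaussian density of variance $t$. Let $T_t$ be convolution with $\varphi_t$, and $T:=T_1$. We translate the input interval to $I=[0,2A]$, with $A\ge1$. Let $\mu=\mu_A$ be the optimal law multiplied by $e^H$, where $H$ is the differential entropy of the optimal output. We use the following symbols, with a subscript $A$ when necessary.

| Symbol | Meaning |
|---|---|
| $\nu$ | $\mu-dx$, where $dx$ is Lebesgue measure on $\mathbb R$ |
| $u,\ v,\ w$ | $u=T\mu$, $\ v=T\nu=u-1$, $\ w=\log u$ |
| $g,\ U$ | the entire functions $g=Tw$ and $U=T^2\nu$ |
| $d(x)$ | $\operatorname{dist}(x,\mathbb R\setminus I)$ |
| $\Sigma,\ \Sigma_0$ | the strips $0<\operatorname{Im}s<2$ and $-\frac13<\operatorname{Im}s<\frac13$ |
| $\psi^*,\ \psi^\sharp$ | $\psi^*(s)=\overline{\psi(\bar s)}$, $\ \psi^\sharp(s)=\overline{\psi(\bar s+2i)}$ |

Apart from textbook complex analysis, we rely on four known results.

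**(Q1)** [13] The measure $\mu$ is finitely supported and symmetric about $A$. It satisfies $g\ge0$ on $I$ and $g=0$ on $\operatorname{supp}\mu$.

**(Q2)** [8, 5] The operator $T_t$ does not increase the number of sign changes of a function of polynomial growth. The function $u-1$ has at most $2K(A)$ sign changes.

**(Q3)** (Sturm; see [2].) For a solution of the heat equation, a zero of order $m$ in space splits into $m$ nearby sign changes at slightly earlier times. If the solution does not vanish at the ends of an interval, then its number of sign changes in that interval does not increase with time.

**(Q4)** [9, 16] $\limsup_{A\to\infty}A^{-4/3}K(A)\le c_*$.

## 2. Zero-order behaviour

**Lemma 2.1.** *Uniformly in $A$ and in $x,y\in\mathbb R$,*
$$u\le e,\qquad \mu([x,x+1])\le C,\qquad |w(x)|\le C(1+\operatorname{dist}(x,I)^2),\tag{2.1}$$
$$|U(x+iy)|\le Ce^{y^2/4},\qquad |U(x)|\le C(1+d(x))^{-1/4}.\tag{2.2}$$

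*Proof.* The first bound is from [14]. At a global maximum $y_0$ of $u$, the inequality $u''(y_0)\le0$ gives an atom $x$ with $|x-y_0|\le1$. Since $w''\ge-1$, we get $0=g(x)\ge w(y_0)-1$.

The mass bound follows from $\varphi_1(1)\mu([x,x+1])\le u(x)$. It implies the first bound in (2.2), and also $u\le Ce^{-\operatorname{dist}(\cdot,I)^2/2}$.

By Jensen's inequality, $T^2\mu\ge e^g\ge1$ on $I$. Hence $\mu(\mathbb R)\ge2A$, and there is an absolute constant $R_0$ with $\mu([x-R_0,x+R_0])\ge1$ for $x\in I$. This bounds $w$ from below and completes (2.1). In particular $|w|\le C|v|$ on $I$.

Since $\int uw=\int g\,d\mu=0$,
$$c\int_Iv^2\le\int_I(uw-u+1)=\int_{\mathbb R\setminus I}(u-uw)+2A-\mu(\mathbb R)\le C.$$
Let $R=d(x)\ge1$, and let $\chi$ be the tent function of height one on $[x-R,x+R]$. By (Q1),
$$\int w\,T(\chi\nu)=\int\chi g\,d\nu=-\int\chi g\le0.$$
The mass bound gives $|T(\chi\nu)-\chi v|\le CR^{-1}e^{-\operatorname{dist}(\cdot,\operatorname{supp}\chi)^2/4}$. Therefore
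$$e^{-1}\int\chi v^2\le\int\chi vw\le \frac CR\Big(1+\int_{x-R}^{x+R}|v|\Big)\le CR^{-1/2}.$$
The last bound in (2.2) now follows from $U=Tv$. ∎

We fix a vague limit $\mu_\infty$ of $\mu_A$ along some sequence $A\to\infty$, and set $I=[0,\infty)$ when $A=\infty$. The functions $u,w,g,U$ converge locally uniformly. Hence Lemma 2.1 and the conditions on $g$ in (Q1) hold for $A=\infty$. The entire function $g_\infty\le\log T^2\mu_\infty$ is not identically zero, so $\operatorname{supp}\mu_\infty$ is discrete.

## 3. The boundary layers and their junction

### 3.1. Preliminary results

*The phase.* For $A\le\infty$ we define the meromorphic functions
$$P(z):=-\frac12+\frac1{2\pi i}\int\frac{e^{-(t-z)^2/4}}{t-z}\,\mu(dt),\qquad B:=\frac P{1+P},\qquad h:=gP(1+P).$$
The function $B$ is a localised version of the inner function associated with a positive measure, as in Clark's theory [4].

Since $P^*=-1-P$, we have $BB^*=1$ and $h^*=h$. On $\mathbb R$ we can therefore write $B=e^{i\theta}$ with $\theta$ real-analytic. The poles of $P$ are the atoms of $\mu$, so
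$$\operatorname{supp}\mu=\{\theta\in2\pi\mathbb Z\},\qquad g=-h\,|1-B|^2\quad\text{on }\mathbb R.\tag{3.1}$$
The function $g$ vanishes at least to second order at interior atoms. Hence $h$ is holomorphic away from the endpoints of $I$, and $h\le0$ inside $I$. We also note that $U-g=T(v-w)\ge0$ on $\mathbb R$.

*Rescaling.* We call a triple $(\mu,x_0,k)$ *admissible* if
$$k^3\le C_0\,d(x_0),\qquad |U(x_0+ks)|\le C_0\,e^{-k^2+6|s|}\quad\text{for all }s\in\mathbb R.\tag{3.2}$$
In each application $C_0$ is fixed, other constants may depend on it, and $k$ is large. With $z=x_0+ks$ and $y=\operatorname{Im}z$ we set
$$f(s):=e^{-k^2-ik^2s}\,U(z-2ik),\qquad b(s):=e^{-ik^2s}B(z),\qquad G(s):=e^{k^2}h(z).$$

Admissible triples arise as follows. Let $Q\ge0$ be $6$-Lipschitz, with $Q(x_0)\le Cd(x_0)$. Since $1-(1-t)_+^{2/3}\le t$ for $t\ge0$,
$$Q(x_0)^{2/3}-Q(x_0+t)^{2/3}\le6|t|\,Q(x_0)^{-1/3}.$$
As $U$ is bounded, only $|s|\le k^2$ matters in (3.2). The triple is thus admissible in each of two cases:

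**(a)** $|U|\le Ce^{-Q^{2/3}}$ on $\mathbb R$, and $k^2=Q(x_0)^{2/3}+O(1)$;

**(b)** $|U|e^{Q^{2/3}}$ attains its maximum at $x_0$, this maximum is at least $1$, and $|U(x_0)|=e^{-k^2}$.

In the next lemma, proved in Appendix A, $\omega$ denotes a weight $Ce^{C|\operatorname{Re}s|}$ whose constant may change from line to line.

**Lemma 3.1.** *An admissible triple has the following properties.*

(i) *$|f(s)|\le Ce^{3\operatorname{Im}s\,|\operatorname{Re}s|}$ on $\overline\Sigma$.*

(ii) *For real $s$ and $\frac12\le t\le1$ we have $|T_t\nu(z)|\le\omega e^{-tk^2/2}$, $|w(z)|\le\omega e^{-k^2/2}$, and*
$$e^{k^2/2}v(z)=2\operatorname{Re}\big(e^{ik^2s}f(s+i)\big)+O(\omega/k).\tag{3.3}$$

(iii) *For $|\operatorname{Re}s|\le\sqrt k$ and $0\le\operatorname{Im}s\le\frac13$, the functions $b$ and $G$ are holomorphic and bounded by $\omega$, and $|G|\le\omega(1+1/y)^2|b|$. For real $s$ in this range, $\theta'(z)\ge k-\omega/k$.*

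(iv) *If in addition $\operatorname{Im}s\ge\delta$, with $\delta>0$ fixed, then*
$$b(s)=\int_{|r|\le\sqrt k}\varphi_2(r)f(s-ir/k)\,dr+O(e^{-k/5}),\qquad G=bf^\sharp+O(e^{-k/5}).\tag{3.4}$$

Consider admissible triples $(\mu_{A_n},x_n,k_n)$ with $k_n\to\infty$. By Montel's theorem and (3.4), along a subsequence we have, locally uniformly,
$$f_n\to b\ \text{ in }\Sigma,\qquad b_n\to b\ \text{ in }\Sigma\cap\Sigma_0,\qquad G_n\to G\ \text{ in }\Sigma_0.$$
We call the limit $(b,G)$ a *blow-up*.

**Lemma 3.2.** *Every blow-up has the following properties.*

(i) *$G=bb^\sharp$ in $\Sigma$, and*
$$G(s)=c_0-c_-e^{-\pi s}-c_+e^{\pi s},\qquad c_\pm\ge0,\quad c_0\in\mathbb R,\quad c_0^2\le4c_-c_+.\tag{3.5}$$

(ii) *For each real $s$ there are $s_n\to s$ with $\liminf e^{k_n^2}U(x_n+k_ns_n)\ge4|G(s)|$.*

(iii) *If $G\equiv0$, then $e^{k_n^2}U(x_n+k_ns)\to0$ locally uniformly in $s\in\mathbb R$.*

(iv) *If $G\not\equiv0$, then $b_n$ converges locally uniformly in $\Sigma_0\setminus\{G=0\}$ to a zero-free extension of $b$. It satisfies $bb^*=1$, and $b$ is continued across $\operatorname{Im}s=2$ by $b(s+2i)=G(s)b(s)$.*

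*Proof.* (i) By (3.4), $G=bb^\sharp$ in $\Sigma\cap\Sigma_0$. This identity extends $G$ to $\Sigma$, where $|G|\le Ce^{6|\operatorname{Re}s|}$ by Lemma 3.1(i). For real $s$ we have $G(s)\le0$ and $G(s+i)=|b(s+i)|^2\ge0$. By reflection in these two lines, $G$ is entire and $2i$-periodic. Since $6<2\pi$, its Laurent series in $e^{\pi s}$ has only the three terms in (3.5). The two sign conditions give the constraints on the coefficients.

(ii) By the lower bound on $\theta'$ we can choose $s_n\to s$ at which $B=-1$. At these points $U\ge g=4|h|$.

(iii) Here $b\equiv0$, so $e^{k_n^2/2}v\to0$ locally uniformly in $s$, by (3.3). Since $0\le v-w\le Cw^2\le\omega e^{-k_n^2}$, it follows that $e^{k_n^2}T(v-w)\to0$. Also $e^{k_n^2}|g|\le4|G_n|\to0$.

(iv) Away from the zeros of $G$, Lemma 3.1(iii) gives $|1/b_n|\le C(1+1/y)^2$ for $y>0$. The function $\log^+|1/b_n|$, extended by zero below the real axis, is subharmonic. Averaging it over unit discs in the variable $z$ shows that $1/b_n$ is locally bounded for $y\ge0$. Since $b_nb_n^*=1$, both $b_n$ and $1/b_n$ are locally bounded on either side of the axis, and Vitali's theorem applies. Reflecting $G=bb^\sharp$ in the real axis gives the last identity. ∎

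### 3.2. Key estimates

The first estimate compares the optimal input with the boundary layer. It rests on the factorisation of the interaction through $T$.

**Lemma 3.3.** *Let $x_0\le A<\infty$, and let $(\mu_A,x_0,k)$ and $(\mu_\infty,x_0,k)$ be admissible. Then*
$$\int_{-\infty}^{x_0}(T\nu_A-T\nu_\infty)^2\le Cke^{-k^2}.\tag{3.6}$$
*Consequently, the blow-ups along two such sequences of triples satisfy*
$$\int_{-\infty}^0|b(s+i)-b_\infty(s+i)|^2\,ds<\infty.\tag{3.7}$$

*Proof.* Let $\xi=\nu_A-\nu_\infty$ and $\chi(x)=\int_{-\infty}^{x_0}\varphi_{k^2}(x-p)\,dp$. By (Q1), (2.1) and $2A-x_0\ge k^3/C_0$,
$$\int(w_A-w_\infty)\,T(\chi\xi)=-\int\chi g_A\,d\mu_\infty-\int\chi g_\infty\,d\mu_A\le\int_{2A}^\infty\chi|g_A|\,d\mu_\infty\le Ce^{-ck^4}.$$
With $\tau=k^2/(k^2+1)$, the product formula for Gaussians reads
$$T\big(\varphi_{k^2}(\cdot-p)\xi\big)(x)=\varphi_{k^2+1}(x-p)\,(T_\tau\xi)\big(\tau x+(1-\tau)p\big).$$
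We integrate this over those $p$ that are separated from $x=x_0+ks$ by $x_0$. By Lemma 3.1(ii),
$$\big|T(\chi\xi)(x)-\mathbf 1_{\{x<x_0\}}T\xi(x)\big|\le Ce^{-k^2/2-s^2/4}.$$
Since $|w_A-w_\infty|\le\omega e^{-k^2/2}$, we obtain
$$\int_{-\infty}^{x_0}(w_A-w_\infty)(u_A-u_\infty)\le Cke^{-k^2}.$$
The integrand is at least $e^{-1}(u_A-u_\infty)^2$, which proves (3.6). Then (3.7) follows from (3.3) and the Riemann–Lebesgue lemma. ∎

**Lemma 3.4.** *For $0<L<3\pi/2$ we have $|U|\le C_Le^{-(Ld)^{2/3}}$ on $\mathbb R$, uniformly in $A\le\infty$.*

*Proof.* It suffices to consider finite $A$. Suppose that the maximum of $|U_{A_n}|e^{(Ld)^{2/3}}$, attained at $x_n$, tends to infinity. Then $d(x_n)\to\infty$. By (2.2), $|U(x_n)|=e^{-k_n^2}$ with $k_n\to\infty$, and $k_n^3\le Ld(x_n)$. We are in case (b).

By maximality, $e^{k_n^2}|U(x_n+k_ns)|\le e^{2L|s|/3+o(1)}$ locally uniformly. Since $2L/3<\pi$, Lemma 3.2(i),(ii) force $G\equiv0$. This contradicts Lemma 3.2(iii) at $s=0$. ∎

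We may now apply (3.6) with $x_0=A$ and $k^3=4A$. This shows that $\mu_A\to\mu_\infty$ without passing to a subsequence. Since $4^{2/3}>2$, it also gives
$$|U_A-U_\infty|\le Ce^{-A^{2/3}}\quad\text{on }(-\infty,A/2].\tag{3.8}$$

### 3.3. The boundary layer

**Lemma 3.5.** *There is a $6$-Lipschitz function $Q\ge0$ such that $|U_\infty|\le Ce^{-Q^{2/3}}$ and $4x-C\le Q(x)\le6x+C$ for $x\ge0$, with the following property. Every blow-up of $\mu_\infty$ with $x_n\to\infty$ and $k_n^2=Q(x_n)^{2/3}+O(1)$ has $G=-ce^{-\pi s}$ for some $c>0$. Moreover, $\theta_\infty'=Q^{1/3}+O(Q^{-1/3})$ as $x\to\infty$.*

*Proof.* Set
$$q:=\big(\log^+(1/|U_\infty|)\big)^{3/2},\qquad Q(x):=\min_t\big(q(t)+6|x-t|\big).$$
The stated bounds follow from this definition and Lemma 3.4. Every minimiser $t$ belongs to the closed set $\{Q=q\}$, whose elements we call contact points.

*Step 1. There are arbitrarily large contact points.* Otherwise $Q(x)\ge6x-C$. Fix $4<L<3\pi/2$. Then (3.8), Lemma 3.4 and symmetry give
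$$|U_A|\le Ce^{-Q_A^{2/3}},\qquad Q_A:=\max\{Ld,\min\{6d,A\}\}.$$
By case (a) and Lemma 3.1(iii), $\theta_A'\ge Q_A^{1/3}-1$ wherever $d$ exceeds a constant. By (3.1),
$$\liminf_{A\to\infty}\frac{K(A)}{A^{4/3}}\ge\frac1\pi\int_0^1\max\{Lt,\min\{6t,1\}\}^{1/3}\,dt.$$
For $L$ close to $3\pi/2$ this exceeds $\frac1\pi\int_0^1(3\pi t/2)^{1/3}dt=c_*$, contradicting (Q4).

*Step 2. No blow-up vanishes.* A blow-up at contact points has $G\not\equiv0$, by Lemma 3.2(iii). Between two consecutive contact points, $Q$ first rises with slope $6$ and then falls with slope $-6$.

Suppose that the lengths of these intervals, divided by the value of $Q^{1/3}$ at their left endpoints, are unbounded at infinity. Blow up at the endpoint adjacent to the longer linear piece. Along that piece $Q^{2/3}=k_n^2+4|s|+o(1)$, so $|G|\le Ce^{-4|s|}$ on a half-line. Since $4>\pi$, this is impossible for a non-zero function of the form (3.5).

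Hence every large $x$ is within $CQ(x)^{1/3}$ of a contact point. By Lemma 3.2(iii), all the blow-ups in the statement have $G\not\equiv0$.

*Step 3. We have $c_+=0$.* Suppose that $c_+>0$, and let $x_n'$ maximise $|U_\infty|$ on $[x_n,\infty)$. By Lemma 3.2(ii), $e^{k_n^2}|U_\infty(x_n')|\to\infty$. Thus $(x_n'-x_n)/k_n\to\infty$ and $Q(x'_n)\le k_n^3$. A blow-up at $x_n'$ therefore has $G$ bounded on $\mathbb R$. It vanishes by (3.5), contradicting Step 2.

It follows from (3.5) that $c_0=0$ as well. Finally, Lemma 3.2(iv) shows that $b_n'(0)/b_n(0)=ik_n(\theta_\infty'(x_n)-k_n)$ stays bounded. ∎

The next result is proved in Appendix B.

**Proposition 3.6.** *Let $k=k(x):=\theta_\infty'(x)$. As $x\to\infty$,*
$$(2k^2-1)\,k'=\pi-\frac{\pi^3}{6k^4}+O(k^{-5}),\tag{3.9}$$
*and, locally uniformly in $s\in\mathbb R$,*
$$\theta_\infty(x+ks)=\theta_\infty(x)+k^2s+\frac\pi4s^2+o(1).\tag{3.10}$$

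We rewrite (3.9) as $\pi\,dx/dk=2k^2-1+\frac{\pi^2}{3}k^{-2}+O(k^{-3})$ and use $d\theta_\infty=k\,dx$. Integration gives a constant $a_*$ such that
$$\pi(x+a_*)=\frac23k^3-k-\frac{\pi^2}{3k}+O(k^{-2}),\qquad \pi\theta_\infty=\frac{k^4-k^2}2+\frac{\pi^2}3\log k+\text{const}+O(k^{-1}).$$
With $\kappa$ as in (1.3), the first identity yields $\kappa^2=k^2-1+o(1)$ and $\kappa^4=k^4-2k^2+\text{const}+o(1)$. Therefore
$$\frac{\theta_\infty(x)}\pi=\frac{\kappa^4+\kappa^2}{2\pi^2}+\frac13\log\kappa+\text{const}+o(1),\qquad k(x)^2=\Big(\frac{3\pi x}2\Big)^{2/3}+O(1).\tag{3.11}$$

The next two lemmas transfer this information to finite $A$.

**Lemma 3.7.** *Lemma 3.4 also holds for $L=3\pi/2$. Moreover, if $x_n\to\infty$ and $(A_n-x_n)A_n^{-1/3}\to\infty$, then $B_{A_n}(x_n)/B_\infty(x_n)\to1$.*

*Proof.* Let $L=3\pi/2$. For $A=\infty$ the first claim follows from Lemma 3.5 and (3.11).

If it fails for finite $A$, choose $x_n\le A_n$ and $k_n$ as in the proof of Lemma 3.4. The corresponding blow-up has $G\not\equiv0$. Since $(Lx_n)^{2/3}-k_n^2\to\infty$, the triples $(\mu_\infty,x_n,k_n)$ are admissible, and their blow-up vanishes by Lemma 3.2(ii). Then (3.7) says that $G(\cdot+i)$ is integrable on $(-\infty,0)$, so $c_-=c_0=0$.

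If $(A_n-x_n)/k_n\to\infty$, then $G$ is bounded on $(0,\infty)$ by maximality. Otherwise $G$ is symmetric about a real point. In both cases $c_+=0$, a contradiction.

For the second claim let $k_n^3=Lx_n$ and $\bar k_n^3=LA_n$. Then $\bar k_n^2-k_n^2\to\infty$, so $\bar k_ne^{-\bar k_n^2}=o(k_ne^{-k_n^2})$. We apply (3.6) at $x_0=A_n$ and then (3.3) at $x_n$. This shows that the two blow-ups at $x_n$ satisfy $b(s+i)=b_\infty(s+i)$ for $s<0$, so they coincide. Their common function $G$ has no zeros by Lemma 3.5, and Lemma 3.2(iv) applies at $s=0$. ∎

Near the endpoint, atoms could in principle merge or lose their mass as $A\to\infty$. A parity argument shows that their number stabilises in any case. It is in the spirit of the zero counts in [5, 3].

**Lemma 3.8.** *Let $x_*>0$ and $g_\infty(x_*)>0$. The number $n$ of atoms of $\mu_A$ in $[0,x_*]$ is the same for all large finite $A$.*

*Proof.* Let $m$ be the number of zeros of $g_\infty$ in $[0,x_*]$, counted with multiplicity. Since $g_A\to g_\infty$ locally uniformly in $\mathbb C$, Hurwitz's theorem gives $2n-1\le m$ for large $A$.

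By (Q3) we can fix $t_0<1$ such that $T_{t_0}w_\infty$ has at least $m$ sign changes in $(-1,x_*)$, and $T_tw_\infty(x_*)>0$ for $t_0\le t\le1$. For large $A$ the same holds for $w_A$, and by symmetry also at the other end of $I$.

In $(x_*,2A-x_*)$ the function $T_1w_A=g_A$ has at least $K-2n$ multiple zeros. By (Q3), $T_{t_0}w_A$ has at least $2(K-2n)$ sign changes there. Since $w_A$ has the sign of $u_A-1$, (Q2) gives
$$2m+2(K-2n)\le2K.$$
Thus $2n-1\le m\le2n$, which means that $n=\lceil m/2\rceil$. ∎

### 3.4. Main result: proof of Theorem 1.1

*Step 1. Reduction to the phase at the centre.* By Lemmas 3.7 and 3.1(iii) there are $x_*$ and $S_0$ such that, for large $A$,
$$|B_A/B_\infty-1|\le\tfrac12\ \text{ on }[x_*,A-S_0A^{1/3}],\qquad\theta_A'>0\ \text{ on }[x_*,2A-x_*].$$
Increasing $x_*$, we may assume that $B_\infty(x_*)=-1$ and, by Lemma 3.5, that $g_\infty(x_*)=4|h_\infty(x_*)|>0$. Let $n_*$ be the number given by Lemma 3.8.

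We fix the branches of the phases by $\theta_\infty(x_*)=(2n_*+1)\pi$ and $|\theta_A(x_*)-\theta_\infty(x_*)|<1$. Then $\theta_A-\theta_\infty$ is the principal argument of $B_A/B_\infty$ on $[x_*,A-S_0A^{1/3}]$. By (3.1), $\theta_A(d_j)=2\pi j$ for the atoms in $(x_*,2A-x_*)$. The symmetry of $\mu_A$ gives $B_A(2A-x)=1/B_A(x)$, and hence
$$\theta_A(A)=\pi(K(A)+1).$$

Using (3.11), we define $b_*$ so that $\theta_\infty/\pi=N+\frac76+o(1)$. Then (1.5) follows from Lemma 3.7. To prove (1.4) it remains to show that
$$\text{all limit points of }\ \frac{\theta_A(A)-\theta_\infty(A)}\pi+\frac16\ \text{ in }[-\infty,\infty]\text{ lie in }[0,1].\tag{3.12}$$

*Step 2. The blow-up at the centre.* Let $A_n\to\infty$, $x_n=A_n$ and $k_n=\theta_\infty'(A_n)$. By Lemma 3.7 and (3.11), both $\mu_{A_n}$ and $\mu_\infty$ give admissible triples. We pass to blow-ups $(b,G)$ and $(b_\infty,G_\infty)$. By (3.10), for some real $\Theta$,
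$$b_\infty(s)=e^{i\Theta+i\pi s^2/4},\qquad G_\infty(s)=-e^{-\pi s}.$$
Since $|b(s+i)|^2=G(s+i)$, estimate (3.7) gives $c_-=1$. By symmetry $G$ is even and $b(-\bar s)=\overline{b(s)}$. Thus
$$G(s)=c_0-2\cosh\pi s,\qquad |c_0|\le2.$$

If $c_0<2$, then $G$ has no real zeros and has two zeros in $\Sigma$, counted with multiplicity. As $G=bb^\sharp$, the function $b$ has exactly one zero in $\Sigma$. It has the form $i\sigma$, with $0<\sigma<2$ and $c_0=2\cos\pi\sigma$.

If $c_0=2$, then $b$ has no zeros in $\Sigma$, and we put $\sigma=2$. Near the origin $c|s|^2\le|b|\le C$ in $\Sigma$, so by reflection $b$ has at worst a pole at $0$. Since $|b|=1$ on $\mathbb R\setminus\{0\}$, it is in fact regular and non-zero there.

In both cases $b$ is holomorphic near $\overline\Sigma$. For real $s$ we have $|b(s+2i)|=|G(s)|$ and $b(s)=e^{i\vartheta(s)}$, with $\vartheta$ real and smooth.

*Step 3. Matching.* Let $\rho=b/b_\infty$. We claim that, for a suitable branch of the logarithm,
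$$\log\rho\to0\quad\text{and}\quad(\log\rho)'\to0\qquad\text{as }\operatorname{Re}s\to-\infty\text{ in }\overline\Sigma.\tag{3.13}$$
The function $E(s)=\log(1-c_0e^{\pi s}+e^{2\pi s})$ is holomorphic and $2i$-periodic in $\operatorname{Re}s<0$, and decays exponentially as $\operatorname{Re}s\to-\infty$. The identity $\rho(s+2i)=e^{E(s)}\rho(s)$ extends $\rho$ to this half-plane without zeros.

By Lemma 3.1(i), $\log|\rho|\le C|\operatorname{Re}s|$ on the part $\operatorname{Re}s\le-1$ of each horizontal strip. Also $\log|\rho|=0$ on the real axis. The Borel–Carathéodory inequality gives $(\log\rho)'=O(|s|)$ as $\operatorname{Re}s\to-\infty$ in $\overline\Sigma$.

The derivative of $\log\rho-sE(s)/(2i)$ is $2i$-periodic and grows at most linearly, so it is a power series in $e^{\pi s}$. Hence $\log\rho=\alpha+\beta s+O(e^{\operatorname{Re}s})$, and this expansion can be differentiated. Finally, (3.7) forces $\beta=0$ and $e^\alpha=1$. This proves (3.13).

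*Step 4. The phase shift.* We apply Green's formula to $\Lambda(x,y)=\log|b(x+iy)|$ and the function $2-y$ on $[-S,S]\times[0,2]$. Since $\Lambda=0$ and $\Lambda_y=-\vartheta'$ on the real axis,
$$2\pi(2-\sigma)=2\int_{-S}^S\vartheta'+\int_{-S}^S\log|G|+\int_0^2(2-y)\big[\Lambda_x(S,y)-\Lambda_x(-S,y)\big]dy.$$
This includes the case $\sigma=2$, in which the only zero of $b$ lies on the side where the weight vanishes.

By (3.13) and symmetry, $\Lambda_x(\pm S,y)\to\pm\pi y/2$ as $S\to\infty$. The last integral therefore tends to $4\pi/3$. From $|G(s)|=e^{\pi|s|}|1-e^{-\pi|s|+i\pi\sigma}|^2$ we get
$$\int_{-S}^S\log|G|-\pi S^2\ \longrightarrow\ -\frac4\pi\sum_{m\ge1}\frac{\cos\pi m\sigma}{m^2}=-\frac{2\pi}3+2\pi\sigma-\pi\sigma^2.$$
Combining these identities,
$$\lim_{S\to\infty}\Big(\frac12\int_{-S}^S\vartheta'+\frac{\pi S^2}4\Big)=\pi\Big[\Big(1-\frac\sigma2\Big)^2-\frac16\Big].\tag{3.14}$$

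*Step 5. Conclusion.* Let $\vartheta_n(s)=\theta_{A_n}(A_n+k_ns)-k_n^2s$, so that $b_n=e^{i\vartheta_n}$. If $\sigma<2$, then $\vartheta_n'\to\vartheta'$ locally uniformly on $\mathbb R$, and we set $j=0$.

If $\sigma=2$, then $b_n\to b$ in $\Sigma_0\setminus\{0\}$. In a small disc about $0$ the function $G_n=G_n^*$ has exactly two zeros, so at most one lies in the open upper half-disc. In that half-disc $b_n$ is holomorphic, and its zeros are zeros of $G_n$ of at least the same order, by Lemma 3.1(iii). Along a subsequence, $b_n$ therefore has a fixed number $j\in\{0,1\}$ of zeros there.

In either case, by the argument principle,
$$\int_{-S}^S\vartheta_n'\to\int_{-S}^S\vartheta'+2\pi j.$$
Since $\vartheta_n'$ is even, (3.10) and Step 1 give, for $S\ge S_0$,
$$\lim_{n\to\infty}\big(\theta_{A_n}(A_n)-\theta_\infty(A_n)\big)=\operatorname{Arg}\rho(-S)+\frac12\int_{-S}^S\vartheta'+\pi j+\frac{\pi S^2}4.$$
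We let $S\to\infty$ and use (3.13) and (3.14). The quantity in (3.12) then converges along our subsequence to $(1-\sigma/2)^2+j$. This lies in $[0,1]$, because $j=0$ unless $\sigma=2$. As the sequence $A_n$ was arbitrary, (3.12) follows. ∎

## 4. Numerics

The following consistency check plays no role in the proofs. Abbott and Machta [1] report $d_2\approx2.718$ and $d_3\approx4.889$ for long intervals. If the error term in (1.5) is ignored, these two values give $a_*\approx0.0$ and $b_*\approx0.75$. The equation $N(A)=2$ then places the transition from two to three points at $A\approx1.70$, against the value $1.665$ found in [12]. These fitted numbers are only indicative of the true constants.

## Appendix A. Proof of Lemma 3.1

(i) By (2.2), $f$ is bounded on $\overline\Sigma$ for fixed $k$, and $|f|\le C$ on $\mathbb R$. By (3.2), $|f|\le C_0e^{6|\operatorname{Re}s|}$ on $\mathbb R+2i$. The harmonic measure of the upper line, seen from $s$, has mass $\frac12\operatorname{Im}s$ and bounded first absolute moment about $\operatorname{Re}s$. Subharmonicity of $\log|f|$ gives (i).

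We record two consequences of the definition of $f$, of (i) and of $U^*=U$:
$$U(z-ir)=e^{-k^2+ik^2s+kr}f(s+2i-ir/k),\qquad |U(z)|\le\omega e^{-k^2+k|y|}\quad\text{for }|y|\le2k.\tag{A.1}$$

(ii) For real $z$, a Gaussian integral gives
$$T_t\nu(z)=2\operatorname{Re}\int_0^\infty\varphi_{2-t}(r)\,U(z-ir)\,dr.$$
By (A.1), the range $r\le2k$ contributes at most $\omega e^{-tk^2/2}$. By (2.2), the rest contributes at most $Ce^{-tk^2/(2-t)}$. For $t=1$ the integrand equals
$$e^{-k^2/2+ik^2s}\,\varphi_1(r-k)\,f\big(s+i-i(r-k)/k\big),$$
and (3.3) follows from Cauchy's estimate for $f'$.

On $I$ the bound on $w$ follows from $|w|\le C|v|$. Outside $I$ we have $|s|\ge k^2/C_0$, and it follows from (2.1).

(iii) Since $0\le v-w\le Cw^2$, we have
$$|U(z)-g(z)|\le\omega e^{-k^2+y^2/2},\qquad |g(z)|\le\omega e^{-k^2+k|y|}\quad\text{for }|y|\le2k.\tag{A.2}$$
For $y>0$ and real $t$,
$$\int_0^\infty\varphi_2(r)\varphi_2(z-t-ir)\,dr=\frac1{2\pi i}\frac{e^{-(t-z)^2/4}}{t-z},$$
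and the integral of this kernel in $dt$ equals $\frac12$. Hence
$$P(z)=\int_0^\infty\varphi_2(r)\,U(z-ir)\,dr.$$
Let $|\operatorname{Re}s|\le2\sqrt k$ and $0<y\le2k/5$. We split the integral into three ranges.

- For $y\le r\le y+2k$ the integrand is $e^{ik^2s}\varphi_2(r-2k)f(s-i(r-2k)/k)$, where the argument of $f$ lies in $\overline\Sigma$.
- The range $r<y$ contributes at most $\omega e^{-k^2+ky}\le\omega e^{-ky-k^2/5}$, by (A.1).
- The range $r>y+2k$ contributes at most $Cy^{-1}e^{-ky-y^2/4}$, by (2.2).

In particular,
$$|P(z)|\le\omega(1+1/y)e^{-ky}.\tag{A.3}$$

With $p=t-\operatorname{Re}z$, the real part of the kernel has the sign of $p\sin(py/2)+y\cos(py/2)$. This is non-negative for $|p|\le\pi/y$. By the mass bound there is an absolute constant $y_0>0$ such that $\operatorname{Re}P\ge-\frac34$ for $0<y\le y_0$. For $y\ge y_0$, (A.3) gives $|P|\le\frac12$.

Thus $|1+P|\ge\frac14$, so $b$ is holomorphic and $|b|\le\omega(1+1/y)$. The function $\log^+|b|$, extended by zero below the real axis, is subharmonic. Averaging it over unit discs in $z$ gives $|b|\le\omega$.

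The identity $h=gB(1+P)^2$, with (A.2) and (A.3), gives $|G|\le\omega(1+1/y)^2|b|$. Since $G=G^*$ is holomorphic across the real axis, averaging $\log|G|$ in the same way gives $|G|\le\omega$.

Finally, $\log|b|$ vanishes on the real axis. Comparison with harmonic measure in half-discs of radius $\frac14$ yields $\log|b|\le\omega\operatorname{Im}s$ near the axis. The derivative of $\log|b|$ with respect to $\operatorname{Im}s$ on the axis is $k^2-k\theta'(z)$. Hence $\theta'(z)\ge k-\omega/k$.

(iv) For $y\ge\delta k$, the splitting above gives the first formula in (3.4) with $e^{-ik^2s}P$ in place of $b$, and with error $O(\omega e^{-k/4})$. It holds for $b$ because $B=P(1+O(\omega e^{-ky}))$. The second formula follows from $h=gB(1+P)^2$, from (A.2), and from $U(z)=e^{-k^2-ik^2s}f^\sharp(s)$. ∎

## Appendix B. Proof of Proposition 3.6

Let $x_0$ be large, and put $k=\theta_\infty'(x_0)$, $\lambda=k^{-2}$ and $\ell=\log^2k$. The triple $(\mu_\infty,x_0,k)$ is admissible by Lemma 3.5. Here $f,b,G$ denote its rescaled functions, before any limit is taken.

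We write $\psi=\tilde O(\lambda^j)$ on an open horizontal strip if the following holds. For every $M$ and every closed substrip there is $C$ such that, for large $x_0$, the function $\psi$ is holomorphic and bounded by $\lambda^j\ell^C$ on the part $|\operatorname{Re}s|\le M\ell$ of that substrip. Such bounds can be differentiated, by Cauchy's estimates.

*Step 1. Logarithms.* By Lemmas 3.5 and 3.2, the blow-ups of $\mu_\infty$ have no zeros. By compactness, at every large base point $x$ we have
$$|U'/U-ik(x)|\le C/k(x)\qquad\text{at }x-itk(x),$$
for $t$ in a compact subset of $(0,2)$. Likewise,
$$|B'/B-ik(x)|+|h'/h|\le C/k(x)\qquad\text{at }x+itk(x),$$
for $t$ in a compact subset of $(-\frac13,\frac13)$.

Lemma 3.5 also gives $k(x_0+ks)=k+O((1+|s|)/k)$ for real $|s|\le M\ell$. The logarithmic derivatives of $f,b,G$ are therefore $O(1+|s|)$, and we can write
$$f=e^F\ \text{ on }\Sigma,\qquad b=e^{i\vartheta},\quad G=-e^\eta\ \text{ on }\Sigma_0,\qquad F,\vartheta,\eta=\tilde O(1).$$
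The functions $\vartheta$ and $\eta$ are real on $\mathbb R$. Up to a constant, $\vartheta(s)=\theta_\infty(x_0+ks)-k^2s$. Hence $\vartheta'(0)=0$ and $\vartheta''(0)=k^2k'(x_0)$.

*Step 2. The equations.* Taylor expansion in (3.4) gives
$$b=f-\lambda f''+\tfrac12\lambda^2f''''+f\,\tilde O(\lambda^3).$$
We denote the expansion of $\log(e^{t\partial_s^2}e^F)$ to second order in $t$ by
$$\mathcal H_tF:=F+tD+\tfrac12t^2(D''+2F'D'),\qquad D:=F''+F'^2.$$
For a suitable branch of $F$, (3.4) becomes
$$i\vartheta=\mathcal H_{-\lambda}F+\tilde O(\lambda^3),\qquad \eta=i\vartheta+F^\sharp-i\pi m+\tilde O(\lambda^3)\qquad\text{on }\Sigma\cap\Sigma_0,\tag{B.1}$$
where $m$ is an odd integer. In any blow-up these identities give $F+F^\sharp=\log c-\pi s+i\pi m$. The left-hand side is real on $\operatorname{Im}s=1$, so $m=1$ for all large $x_0$.

*Step 3. A polynomial solution.* For bounded real coefficients $p_2,p_3,p_4$ let
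$$\vartheta_0=\vartheta(0)+\frac{p_2}2s^2+\lambda\frac{p_3}6s^3+\lambda^2\frac{p_4}{24}s^4,$$
$$F_0=i\vartheta_0+\lambda(ip_2-p_2^2s^2)+\lambda^2(ip_3s-p_2p_3s^3-p_2^2-2ip_2^3s^2).$$
Then $F_0=\mathcal H_\lambda(i\vartheta_0)+\tilde O(\lambda^3)$, so $(\vartheta_0,F_0)$ satisfies the first equation in (B.1). For real $s$,
$$\begin{aligned}\operatorname{Im}(i\vartheta_0+F_0^\sharp)(s)={}&(2-\lambda)p_2-\lambda^2\big(\tfrac23p_4+8p_2p_3+8p_2^3\big)\\&+\lambda s\big((2-\lambda)p_3+4p_2^2\big)+\lambda^2s^2\big(p_4+6p_2p_3+2p_2^3\big).\end{aligned}$$
We choose
$$p_2=\frac{\pi-\pi^3\lambda^2/6}{2-\lambda},\qquad p_3=-\frac{4p_2^2}{2-\lambda},\qquad p_4=10p_2^3.$$
The polynomial above then equals $\pi$, up to coefficients of size $O(\lambda^3)$. The second equation in (B.1) therefore holds as well, with a real polynomial $\eta_0$ in place of $\eta$.

*Step 4. A gluing estimate.* Let $\psi_0=\tilde O(1)$ on $\Sigma_0$ and $\psi=\tilde O(1)$ on $\Sigma$. Suppose that

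- $\psi_0(s)-\psi(s)=\tilde O(\lambda^j)$ on the upper half of $\Sigma_0$, and
- $\psi_0(s)-\psi(s+2i)=\tilde O(\lambda^j)$ on its lower half.

We claim that $\psi_0'$ and $\psi'$ are $\tilde O(\lambda^j)$.

To see this, use the $2i$-periodic kernel $\frac{\pi^2}4\sinh^{-2}\frac\pi2(\zeta-s)$. Integrate $\psi_0$ against it around the rectangle $|\operatorname{Im}\zeta|\le\delta$, and $\psi$ around the rectangle $\delta\le\operatorname{Im}\zeta\le2-\delta$, both with $|\operatorname{Re}(\zeta-s)|\le\ell$. Choose $\delta\in(0,\frac13)$ so that $s$ is interior to the relevant rectangle.

The sum of the two integrals is $2\pi i$ times the required derivative. The horizontal sides cancel up to $\tilde O(\lambda^j)$. The vertical sides contribute $O(\ell^Ce^{-\pi\ell})$, which is smaller than every power of $\lambda$. This proves the claim.

*Step 5. Comparison.* Let $\alpha=\vartheta-\vartheta_0$, $\beta=\eta-\eta_0$ and $\Phi=F-F_0$. We show by induction that $\alpha,\Phi=\tilde O(\lambda^j)$ for $j=0,1,2,3$. The case $j=0$ is Step 1.

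Assume the claim for $j-1$. Subtracting the equations (B.1) for the two solutions gives
$$i\alpha=\Phi+\tilde O(\lambda^j),\qquad\beta=i\alpha+\Phi^\sharp+\tilde O(\lambda^j)\qquad\text{on }\Sigma\cap\Sigma_0.\tag{B.2}$$
The pair $(\psi_0,\psi)=(\beta,\Phi+\Phi^\sharp)$ satisfies the first hypothesis of Step 4. It satisfies the second by reflection, since $\beta^*=\beta$ and $\psi^\sharp=\psi$. Hence $\beta'=\tilde O(\lambda^j)$.

Reflecting the second equation in (B.2) gives
$$\Phi(s+2i)=\beta(s)+i\alpha(s)+\tilde O(\lambda^j)$$
on the lower half of $\Sigma_0$. Step 4 therefore applies to $(i\alpha',\Phi')$, and yields $\alpha'',\Phi''=\tilde O(\lambda^j)$. Integrating twice, with $\alpha(0)=\alpha'(0)=0$ and the first equation in (B.2), completes the induction.

We conclude that $\vartheta=\vartheta_0+\tilde O(\lambda^3)$. This gives (3.10). It also gives $k^2k'=p_2+O(k^{-5})$, which is (3.9). ∎
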